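\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Exm}[Thm]{Example}
\newtheorem{Prob}{Problem}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\FO}{\mathcal{L}_{\omega\omega}}
\newcommand{\FM}{\mathcal{L}_{\omega\omega}^{-}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\rs}{{\upharpoonright}}
\newcommand{\sg}{\operatorname{sg}}

\title[Maximality without weak isomorphisms]{Maximality without identity and without weak isomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Badia, Caicedo and Noguera proved that $\FM$, first-order logic without identity, is maximal among the compact logics with the L\"owenheim--Skolem property that are invariant under weak isomorphisms. We study what happens without invariance. Over relational vocabularies, every sentence of a compact extension of $\FM$ with the L\"owenheim--Skolem property agrees with a sentence of $\FM$ on all structures whose Leibniz classes are large enough. This yields their theorem under a weaker hypothesis. On the other hand, one Lindstr\"om quantifier gives a regular, fully compact extension of $\FM$, with the L\"owenheim--Skolem property and recursively enumerable validities, which is not contained in $\FO$ and ceases to be compact when identity is added. This answers both of their open problems.

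\bigskip
\noindent{\bf Math Subject Classification:} 03C95, 03C80, 03B10
\end{abstract}

\maketitle

\section{Introduction}

By Lindstr\"om's theorem \cite{lin}, first-order logic with identity, $\FO$, has no proper extension that is compact and has the L\"owenheim--Skolem property. Its identity-free fragment $\FM$ has many. Badia, Caicedo and Noguera \cite{BCN} recovered maximality by adding a third hypothesis, based on the work of Casanovas, Dellunde and Jansana \cite{CDJ}. They proved that an extension of $\FM$ collapses to $\FM$ if it satisfies
\[
\text{Weak isomorphism property}\ +\ \text{Compactness}\ +\ \text{L\"owenheim--Skolem property}.
\]
The first hypothesis says outright that the logic cannot count indiscernible elements. Without it, the natural guess is that identity is all that can be gained. Accordingly, Problem~1 in \cite[\S5]{BCN} asks whether some compact extension of $\FM$ with the L\"owenheim--Skolem property lies outside $\FO$. Problem~2 asks whether adding identity can destroy the compactness of an extension of $\FM$.

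We prove three results about compact extensions $\LL$ of $\FM$ with the L\"owenheim--Skolem property. Call two distinct elements \emph{twins} if they are related by the Leibniz congruence. We state the results here for relational vocabularies.
\begin{itemize}
\item Every sentence of $\LL$ is equivalent to a sentence of $\FM$ on the structures where each element has enough twins (Theorem~\ref{thick}). Consequently, $\LL\leq\FM$ as soon as each satisfiable sentence has \emph{some} model in which every element has a twin. The version with function symbols (Theorem~\ref{main}) contains the theorem of \cite{BCN}.
\item If $\LL$ is regular, then, on finite vocabularies, either $\LL\leq\FO$ or no sentence of $\LL$ can detect the addition of one twin (Theorem~\ref{dich}).
\item The natural guess is false, even for regular logics (Theorem~\ref{counter}). So both problems have affirmative answers. If relativization is not required, as in \cite{BCN}, then $\FO$ cannot be replaced in Problem~1 by $\LL_{\infty\omega}$, by second-order logic, or by any logic with only a set of sentences in each vocabulary (Theorem~\ref{nobound}).
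\end{itemize}

The positive results use Lindstr\"om's coding of back-and-forth systems, which was adapted to logic without identity in \cite{BCN}. For Lindstr\"om theorems in other fragments, see \cite{BCV}. The closest negative result that we know is due to Shelah and V\"a\"an\"anen \cite{SV}: there is no strongest compact logic with the L\"owenheim--Skolem property once closure under negation is given up. Our logics keep negation and give up identity. In the monadic setting, as noted in \cite{BCN}, the Henkin quantifier is compact without identity and not with it, but only because it is then eliminable \cite{KL}. Our compactness proof uses iterated definable types, a technique that goes back to Gaifman \cite{gai}.

In \S\ref{pre} we fix terminology. The maximality theorems are proved in \S\ref{max}, and the new logics are constructed in \S\ref{ext}, which is independent of \S\ref{max}. In \S\ref{con} we state what remains open.

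\section{Preliminaries}\label{pre}

As in \cite{BCN}, a \emph{logic} is an abstract logic with the basic closure properties of \cite[Defs.\ II.1.1.1 and II.1.2.1]{BF}, with $\FM$ as the base logic. In particular, it contains $\FM$, respects isomorphisms, and is closed under renaming and Boolean connectives. Vocabularies are one-sorted and contain a relation symbol. Constants count as function symbols.

A logic is \emph{regular} if it also has the relativization and substitution properties \cite[\S II.1.2]{BF}. We use regularity as follows. Suppose that $\varphi$ has a finite relational vocabulary, and that formulas of $\FM$ with a parameter $z$ define a structure $\mathfrak K_z$ for that vocabulary on a non-empty subset of the domain. Then ``$\mathfrak K_z\models\varphi$ for all $z$'' is expressible in the logic.

A \emph{congruence} of $\fA$ is an equivalence relation compatible with all relations and functions of $\fA$. The largest one is the \emph{Leibniz congruence}. Two structures are \emph{weakly isomorphic} if their quotients by it are isomorphic. We call $\fA$ \emph{$k$-thick} if each Leibniz class has at least $k$ elements.

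An \emph{inflation} of $\fA$ along a surjection $\pi\colon B\to A$ is a structure on $B$ whose relations are the preimages of those of $\fA$ and whose functions commute with $\pi$. Inflations exist along every surjection, and are weakly isomorphic to $\fA$. To \emph{add a twin} to a relational structure is to inflate it so that one fibre has two elements and all others have one.

A sentence $\varphi\in\LL(\tau)$ \emph{ignores representatives} if it has the same truth value in any two $\tau$-structures $\fA,\fB$ that have the same domain and a common congruence $E$ with $\fA/E=\fB/E$. If $\tau$ is relational, these conditions force $\fA=\fB$, so every sentence ignores representatives.

We consider the following properties of a logic.
\begin{itemize}
\item \emph{(Countable) compactness}: every finitely satisfiable (countable) set of sentences has a model.
\item \emph{L\"owenheim--Skolem property}: every sentence with an infinite model has a countable model.
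\item \emph{Weak isomorphism property}: weakly isomorphic structures satisfy the same sentences.
\item \emph{Twin property}: every satisfiable sentence has a $2$-thick model.
\item \emph{Representative property}: every sentence ignores representatives.
\end{itemize}
The weak isomorphism property implies the last two. The converse fails.

\begin{Exm}\label{weaker}
Every extension of $\FM$ by Lindstr\"om quantifiers has the representative property. Indeed, by induction, each formula defines the same $E$-invariant relation in $\fA$ and in $\fB$. The logic $\FM(\exists^\infty)$, with the quantifier ``there are infinitely many'', also has the twin property, since doubling every element preserves all its formulas. It does not have the weak isomorphism property.
\end{Exm}

For a finite vocabulary, $\equiv_n$ denotes agreement on the sentences of $\FO$ of quantifier rank at most $n$ built from unnested atomic formulas. It has finitely many classes, each first-order definable, and it has the usual back-and-forth characterization \cite[\S3.3]{hod}. We also need the following preservation theorem.

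\begin{Pro}[{\cite[Cor.\ 2.10]{CDJ}}]\label{pres}
A sentence of $\FO$ is equivalent to a sentence of $\FM$ if and only if it has the same truth value in $\fC$ and $\fC/F$, for every structure $\fC$ and every congruence $F$ of $\fC$.
\end{Pro}

Finally, lower bounds on the size of a definable set $X$ can be imposed in $\FM$ with a new binary symbol. To impose $|X|\geq n$, say that the new relation is reflexive and that $X$ has $n$ pairwise unrelated elements. To make $X$ infinite, say that the new relation is a strict partial order and that $X$ is non-empty and has no maximal element. Any structure that satisfies the bound can be expanded accordingly. The same works for all classes of an equivalence relation at once.

\section{Maximality results}\label{max}

We begin with two lemmas. They are variants of steps in \cite[\S3]{BCN} that do not need the weak isomorphism property. Primes denote renaming into a disjoint copy of the vocabulary.

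\begin{Lem}\label{fin}
Let $\LL$ be compact, and let $\varphi\in\LL(\tau)$ ignore representatives. Then there is a finite $\tau_0\subseteq\tau$ such that the truth of $\varphi$ in $\fA$ depends only on $\fA\rs\tau_0$. If $\tau$ is countable, countable compactness suffices.
\end{Lem}

\begin{proof}
Let $\Gamma$ say that a new symbol $E$ is a congruence for $\tau$, that $\forall\bar x\,(R\bar x\leftrightarrow R'\bar x)$ for each relation symbol $R\in\tau$, and that $\forall\bar x\,E(f\bar x,f'\bar x)$ for each function symbol $f\in\tau$. Then $\Gamma\models\varphi\leftrightarrow\varphi'$. A finite part of $\Gamma$ already implies this, and it mentions only a finite $\tau_0\subseteq\tau$ and its copy. If $\fA\rs\tau_0=\fB\rs\tau_0$, then $\fA$, the renamed $\fB$ and the identity relation together satisfy that finite part.
\end{proof}

\begin{Lem}\label{bf}
Let $\LL$ be countably compact and have the L\"owenheim--Skolem property. Let $\tau_0$ be finite, and let $\alpha,\beta$ be sentences each implying that $E$ is a congruence for $\tau_0$. Write $\overline{\fA}=(\fA\rs\tau_0)/E$. Suppose that for every $n$ there are infinite $\fA_n\models\alpha$ and $\fB_n\models\beta$ with $\overline{\fA_n}\equiv_n\overline{\fB_n}$. Then there are countable $\fA\models\alpha$ and $\fB\models\beta$ with $\overline{\fA}\cong\overline{\fB}$.
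\end{Lem}

\begin{proof}
Adding a new symbol, we may assume that $\alpha$ and $\beta$ have only infinite models. The $\equiv_n$-class of a quotient is described in $\FM$ by writing $E$ for $=$. So, by the L\"owenheim--Skolem property, we may assume that all $\fA_n$ and $\fB_n$ have domain $\omega$.

Let $\Delta_m(\bar x,\bar y)$ be the identity-free formula saying that the $m$-tuple $\bar x$ satisfies the same unnested atomic formulas in the unprimed quotient as $\bar y$ does in the primed quotient. Take new $2m$-ary symbols $Z_m$ for $m\geq1$, and read $Z_0$ as true. Consider $\alpha$, $\beta'$ and the universal closures of
\[
Z_m(\bar x,\bar y)\to\Delta_m(\bar x,\bar y)\wedge\forall u\exists v\,Z_{m+1}(\bar xu,\bar yv)\wedge\forall v\exists u\,Z_{m+1}(\bar xu,\bar yv)\qquad(m<\omega).
\]
The axioms with $m<n$ hold in the superposition of $\fA_n$ and $\fB_n'$, with $Z_m$ interpreted as $(n-m)$-equivalence of tuples in the two quotients. Hence the whole theory has a model $\fC$, which is infinite.

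There are at most $|C|$ finite relations $\{(x_i,y_i):1\leq i\leq m\}$ with $Z_m(\bar x,\bar y)$. List them as $(G_p)_{p\in C}$, and regard $G$ as a ternary relation. A single sentence $\chi\in\FM$, true in $(\fC,G)$, says the following:
\begin{itemize}
\item each $G_p$ preserves the unnested atomic formulas and their negations between the two quotients;
\item for all $p,u$ there are $q,v$ with $G_q\supseteq G_p\cup\{(u,v)\}$;
\item for all $p,v$ there are $q,u$ with $G_q\supseteq G_p\cup\{(u,v)\}$.
\end{itemize}
Take a countable model of $\alpha\wedge\beta'\wedge\chi$. In it, choose an increasing sequence of relations $G_p$ whose union has full domain and full range. This union induces an isomorphism between the two quotients.
\end{proof}

The next theorem makes no invariance assumption in the relational case.

\begin{Thm}\label{thick}
Let $\LL$ be compact and have the L\"owenheim--Skolem property, and let $\varphi\in\LL(\tau)$ ignore representatives. Then there are a finite $\tau_0\subseteq\tau$, a sentence $\theta\in\FM(\tau_0)$ and $k<\omega$ such that $\varphi\leftrightarrow\theta$ holds in every structure whose $\tau_0$-reduct is $k$-thick. If $\tau$ is countable, countable compactness suffices.
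\end{Thm}

\begin{proof}
Take $\tau_0$ from Lemma~\ref{fin}. Let $\gamma\in\FM$ say, with an auxiliary order, that $E$ is a congruence for $\tau_0$ all of whose classes are infinite.

We claim that there are no countable models $\fA\models\gamma\wedge\varphi$ and $\fB\models\gamma\wedge\neg\varphi$ with $\overline\fA\cong\overline\fB$. Otherwise, as all $E$-classes are countably infinite, the isomorphism lifts to a bijection $A\to B$. So we may assume that $A=B$, $E^\fA=E^\fB$ and $\overline\fA=\overline\fB$. In both structures, reinterpret the symbols of $\tau\setminus\tau_0$ as empty relations and as constant functions with one fixed value. This does not affect $\varphi$. Now $E$ is a common congruence of the two $\tau$-structures, with the same quotient. This is impossible, since $\varphi$ ignores representatives.

By Lemma~\ref{bf}, there is $n$ such that the truth of $\varphi$ in a model $\fA$ of $\gamma$ depends only on the $\equiv_n$-class of $\overline\fA$. Hence there is $\theta\in\FO(\tau_0)$ such that
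\begin{equation}\label{quot}
\fA\models\varphi\iff(\fA\rs\tau_0)/E\models\theta
\end{equation}
whenever $E$ is a congruence of $\fA\rs\tau_0$ with infinite classes.

Let $F$ be a congruence of a $\tau_0$-structure $\fC$. Inflate $\fC$ along a map $\pi$ with infinite fibres, and expand the result to $\tau$. Apply \eqref{quot} to the kernel of $\pi$ and to the preimage of $F$. This shows that $\fC$ and $\fC/F$ agree on $\theta$. By Proposition~\ref{pres}, we may take $\theta\in\FM(\tau_0)$. Then \eqref{quot} says that $\varphi\leftrightarrow\theta$ holds whenever the $\tau_0$-reduct has a congruence with infinite classes.

Thus the countable theory consisting of $\neg(\varphi\leftrightarrow\theta)$, ``$E$ is a congruence for $\tau_0$'', and ``every $E$-class has at least $k$ elements'' for all $k$, has no model. A finite part without models provides the required $k$.
\end{proof}

We can now strengthen the main theorem of \cite{BCN}.

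\begin{Thm}\label{main}
Let $\LL$ be compact and have the L\"owenheim--Skolem property. Then $\LL\leq\FM$ if and only if $\LL$ has the twin and representative properties. On relational vocabularies, the twin property alone suffices.
\end{Thm}

\begin{proof}
Necessity is clear. For sufficiency, let $\varphi\in\LL(\tau)$, and take $\tau_0,\theta,k$ from Theorem~\ref{thick}. Suppose that $\psi=\neg(\varphi\leftrightarrow\theta)$ is satisfiable. Then there is a largest $j$, with $1\leq j<k$, such that $\psi$ has a model with $j$-thick $\tau_0$-reduct.

Conjoin to $\psi$ the statements that $E$ is a congruence for $\tau_0$, that $P_1,\dots,P_j$ are pairwise disjoint, and that each $E$-class meets each $P_i$. The resulting sentence is satisfiable, so it has a $2$-thick model. In that model, a twin of an element lies in the same $E$-class and in the same sets $P_i$. Hence every $E$-class has at least $2j$ elements, contrary to the choice of $j$. So $\varphi$ is equivalent to $\theta$.
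\end{proof}

\begin{Rmk}
Neither property can be omitted. The logic $\FO$ restricted to relational vocabularies, or any of the logics $\FM(\exists^{\geq k})$ with $k\geq2$, shows that the twin property is needed. The latter logics also show that $k$ must depend on $\varphi$ in Theorem~\ref{thick}.

For the representative property, add to $\FM$ only the equations $f(\bar s)=g(\bar t)$ in which $f,g$ have positive arity. This sublogic of $\FO$ has the twin property: inflate to $A\times\{0,1\}$, with all function values in $A\times\{0\}$. But $\forall x\,f(x)=g(x)$ is not equivalent to a sentence of $\FM$.
\end{Rmk}

For regular logics, the slightest sensitivity to a single twin forces the classical conclusion.

\begin{Thm}\label{dich}
Let $\LL$ be regular and countably compact, with the L\"owenheim--Skolem property. Then at least one of the following holds for sentences in finite relational vocabularies.
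\begin{enumerate}
\item[(a)] Every sentence of $\LL$ is equivalent to a sentence of $\FO$.
\item[(b)] No sentence of $\LL$ changes its truth value when a twin is added.
\end{enumerate}
In case \textup{(b)}, each such sentence is equivalent on finite structures to a sentence of $\FM$.
\end{Thm}

\begin{proof}
The last assertion follows from Theorem~\ref{thick}, since finitely many additions of twins make a finite structure $k$-thick. Suppose that (b) fails. Then some $\varphi\in\LL(\rho)$ is true in a structure and becomes false when a twin $a'$ of an element $a$ is added.

\emph{Step 1: forcing a singleton.} Let $\sigma$ say that:
\begin{itemize}
\item $P$ and $P^*$ are disjoint and non-empty;
\item any two elements of $P\cup P^*$ are interchangeable in each argument of each relation of $\rho$;
\item $\varphi$ is false, but its relativization to the complement of $P^*$ is true.
\end{itemize}
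The sentence $\sigma$ is satisfiable, with $P=\{a\}$ and $P^*=\{a'\}$. It has no countable model in which $P$ is infinite. In such a model, a bijection $P\cup P^*\to P$, extended by the identity, would be a $\rho$-isomorphism of the model onto the complement of $P^*$.

By the L\"owenheim--Skolem property, $P$ is finite in all models of $\sigma$. By countable compactness, $|P|$ has a largest value $r$. Let $\sigma_1$ say that $\sigma$ holds and that $P_1,\dots,P_r$ partition $P$ into non-empty sets. Then $|P_1|=1$ in every model of $\sigma_1$, and $\sigma_1$ has a finite or countably infinite model $\mathfrak K$.

\emph{Step 2: forcing identity.} Use new relation symbols with an extra argument $z$ to describe a structure $\mathfrak K_z$ on a subset of the domain. By regularity, there is a sentence $\iota$ saying that, for all $z$,
\[
\mathfrak K_z\models\sigma_1\quad\text{and}\quad z\in\{x:Exz\}\subseteq P_1^{\mathfrak K_z}.
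\]
In every model of $\iota$, the relation $E$ is the identity. Conversely, every infinite set carries a model of $\iota$: let $\mathfrak K_z$ be a copy of $\mathfrak K$ in which $P_1=\{z\}$.

\emph{Step 3.} Suppose that $\psi\in\LL(\tau)$ is not first-order, where $\tau$ is finite, relational and disjoint from the vocabulary of $\iota$. For each $n$, choose $\equiv_n$-equivalent models of $\psi$ and of $\neg\psi$. Add to each of them countably infinitely many new points that occur in no relation, and name the old domain by $U$. The enlarged structures are still $\equiv_n$-equivalent, and they expand to models of $\iota$.

Apply Lemma~\ref{bf} to $\tau_0=\tau\cup\{U\}$ and the sentences $\iota\wedge\exists x\,Ux\wedge\psi^U$ and $\iota\wedge\exists x\,Ux\wedge(\neg\psi)^U$. Since $E$ is the identity in their models, we obtain isomorphic models of $\psi$ and $\neg\psi$. This contradiction proves (a).
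\end{proof}

\section{Extensions of $\FM$}\label{ext}

Theorems~\ref{thick} and~\ref{dich} indicate where to look for a regular logic outside $\FO$. It should be sensitive to small Leibniz classes, but never to finitely many of them.

A \emph{partial equivalence} on $A$ is a symmetric and transitive relation on $A$. Call it \emph{wide} if it has arbitrarily large finite classes, and \emph{narrow} otherwise. A narrow partial equivalence may have infinite classes. Write $D\rs X=D\cap X^2$, and for $E\subseteq A^2$ put
\[
\sg(E)=\{a\in A:\forall b\in A\ (aEb\leftrightarrow b=a)\}.
\]
Consider the Lindstr\"om quantifier, binding two pairs of variables,
\[
Q=\{\langle A,E,D\rangle: D\text{ is a partial equivalence on }A\text{ and }D\rs\sg(E)\text{ is wide}\}.
\]
We write $Q(E,D)$ for its application to two binary relation symbols.

\begin{Thm}\label{counter}
The logic $\FM(Q)$ is regular and is contained in $\LL_{\omega_1\omega}$. Moreover:
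\begin{enumerate}
\item every finitely satisfiable $T\subseteq\FM(Q)$ has a model of each infinite cardinality $\kappa\geq|T|$, so the logic is compact and has the L\"owenheim--Skolem property;
\item its valid sentences, in any recursive vocabulary, are recursively enumerable;
\item no countably compact logic contains both $\FM(Q)$ and $\FO$. In particular, $\FM(Q)\not\leq\FO$, and $\FO(Q)$ is not countably compact.
\end{enumerate}
\end{Thm}

For (1), we first satisfy $T$ inside a nonstandard model of set theory, where $Q$ is evaluated with the wrong notion of finiteness. We then find an external set $S$ on which each internal partial equivalence is really wide exactly when the model believes it to be wide. Giving twins to all points outside $S$ makes $Q$ see only $S$.

Let $\Sigma$ be the following recursive theory in the language $\{\in,\lhd\}$. It consists of Zermelo set theory, with separation for all formulas of this language, and axioms saying that $\lhd$ is a linear order in which each non-empty parametrically definable class has a least element. The theory $\Sigma$ has definable Skolem functions. It proves the axiom of choice, and hence the ultrafilter theorem. For each limit ordinal $\lambda>\omega$, the set $V_\lambda$ with any well-ordering is a model of $\Sigma$.

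Call an ultrafilter $U$ on $A^k$ \emph{scattered} if:
\begin{itemize}
\item for each finite $Z\subseteq A$, $U$-almost all tuples have no coordinate in $Z$;
\item for each narrow partial equivalence $D$ on $A$, $U$-almost all tuples have no two coordinates in the same finite $D$-class.
\end{itemize}
Taking $D$ to be the identity shows that $U$-almost all tuples have $k$ distinct coordinates.

\begin{Lem}\label{scat}
For each $k\geq1$, the theory $\Sigma$ proves the following for every set $A$.
\begin{enumerate}
\item[(i)] Every infinite subset of $A$ belongs to a scattered ultrafilter on $A^1$.
\item[(ii)] If $D$ is a wide partial equivalence on $A$, then some scattered ultrafilter on $A^k$ concentrates on the tuples that lie within one finite $D$-class.
\end{enumerate}
\end{Lem}

\begin{proof}
For (i), any non-principal ultrafilter containing the set will do. For (ii), we check the finite intersection property. Let $Z$ be finite, and let $D_1,\dots,D_r$ be narrow, with all their finite classes of size at most $b$. Choose a finite $D$-class $K$ with $|K|>|Z|+krb$. Pick $v_1,\dots,v_k\in K\setminus Z$ successively, each outside the finite $D_s$-classes of the earlier points for all $s\leq r$. At most $|Z|+(k-1)rb$ points are excluded at any step.
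\end{proof}

For an ultrafilter $U$ on $X$, write $\forall^Uv\,\varphi$ for $\{v\in X:\varphi\}\in U$. The next lemma is the standard iteration of definable types (cf.\ \cite{gai}).

\begin{Lem}\label{iter}
Let $M\models\Sigma$, let $I$ be a linearly ordered set, and let each $U_i$, $i\in I$, be an ultrafilter in the sense of $M$. There are $M'\succ M$ and elements $a_i\in M'$ such that every element of $M'$ is definable over $M\cup\{a_i:i\in I\}$, and
\begin{equation}\label{los}
M'\models\varphi(a_{i_1},\dots,a_{i_r})\iff M\models\forall^{U_{i_1}}v_1\cdots\forall^{U_{i_r}}v_r\,\varphi(v_1,\dots,v_r)
\end{equation}
for all $i_1<\dots<i_r$ and all $\varphi$ with parameters in $M$. The trace on $M$ of any relation parametrically definable in $M'$ is parametrically definable in $M$.
\end{Lem}

\begin{proof}
The quantifiers $\forall^U$ commute with the Boolean connectives and have no effect on dummy variables. Also, $\forall^Uv\,\varphi$ implies $\exists v\,\varphi$. So the right side of \eqref{los} defines a complete consistent type over $M$. Realize it in an elementary extension, and let $M'$ be the Skolem hull of $M$ and the realization.

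A relation definable in $M'$ is given by a formula $\varphi(\bar x,a_{i_1},\dots,a_{i_r})$ with further parameters in $M$. By \eqref{los}, its trace on $M$ is defined by $\forall^{U_{i_1}}v_1\cdots\forall^{U_{i_r}}v_r\,\varphi(\bar x,\bar v)$.
\end{proof}

Below we identify a set or relation belonging to a model $N\models\Sigma$ with its extension in $N$. We write \emph{$*$-finite}, \emph{$*$-wide} and \emph{$*$-narrow} for these notions in the sense of $N$. They are unaffected by passing to elementary extensions. The following lemma is the heart of the construction.

\begin{Lem}\label{thin}
Let $M\models\Sigma$ and $A\in M$. There are $N\succ M$ with $|N|=|M|$, and a subset $S$ of the extension of $A$ in $N$ with $S\cap M=\emptyset$, such that for every partial equivalence $D\in N$ on $A$,
\[
D\text{ is $*$-wide}\iff D\rs S\text{ is wide}.
\]
\end{Lem}

\begin{proof}
We build an elementary chain $M=M_1\prec M_2\prec\cdots$. Given $M_n$, let $\mathcal U_n$ be the set of all $U\in M_n$ that $M_n$ regards as a scattered ultrafilter on $A^k$ for some standard $k$ with $1\leq k\leq n$. Order $\mathcal U_n$ linearly, and order $I_n=\mathcal U_n\times\mathbb Q$ lexicographically, so that each $\{U\}\times\mathbb Q$ is convex. Obtain $M_{n+1}$ and $(a_i)_{i\in I_n}$ from Lemma~\ref{iter}, with $U_{(U,q)}=U$.

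Each $a_i$ is a tuple of at most $n$ distinct elements of $A$. Call the set $B_i$ of its coordinates a \emph{block}. Put
\[
S_n=\bigcup_{i\in I_n}B_i,\qquad S=\bigcup_nS_n,\qquad N=\bigcup_nM_n.
\]
Clearly $|N|=|M|$. We record three consequences of \eqref{los}.
\begin{enumerate}
\item[(S1)] $S_n$ misses every $*$-finite set $Z\in M_n$. If $i<j$ in $I_n$, then $B_j$ misses every $*$-finite set $Z$ definable over $M_n\cup\{a_i\}$.
\item[(S2)] If $D\in M_n$ is $*$-narrow and $i\in I_n$, then no two points of $B_i$ lie in the same $*$-finite $D$-class.
\item[(S3)] If $J\subseteq I_n$ is finite and $i\in I_n\setminus J$, then for infinitely many $i'\in I_n$ the tuple $a_{i'}$ has the same type as $a_i$ over $M_n\cup\{a_j:j\in J\}$.
\end{enumerate}
The first part of (S1), and (S2), restate scatteredness. For the second part of (S1), write $Z=t(a_i)$, where $t$ is an $M_n$-definable function all of whose values are $*$-finite. For every $v$, $U_j$-almost all tuples avoid $t(v)$, so \eqref{los} applies. For (S3), move $i$ within its copy of $\mathbb Q$ without crossing $J$.

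Applied to singletons, (S1) shows that $S_n\subseteq M_{n+1}\setminus M_n$ and that the blocks are pairwise disjoint.

\smallskip
\emph{Claim 1. If $X\in N$ is a subset of $A$ that is not $*$-finite, then $X\cap S$ is infinite.}

We have $X\in M_n$ for some $n$. By Lemma~\ref{scat}(i), some $U\in\mathcal U_n$ concentrates on $X$. All the blocks $B_{(U,q)}$ lie in $X$.

\smallskip
\emph{Claim 2. For every partial equivalence $D\in N$ on $A$ and every $n$, the relation $D\rs S_n$ is narrow. If $D\in M_n$, each finite class of $D\rs S_n$ lies within one block.}

Apply the last assertion of Lemma~\ref{iter} finitely many times. It shows that the trace of $D$ on $M_{n+1}$ is definable in $M_{n+1}$. It is therefore definable over $M_n\cup\{a_j:j\in J\}$ for some finite $J\subseteq I_n$. If $D\in M_n$, we can take $J=\emptyset$.

Suppose that $xDy$, where $x\in B_i$, $y\in B_j$, $i\neq j$ and $i\notin J$. By (S3) applied to $J\cup\{j\}$, infinitely many blocks of $S_n$ contain a point $D$-related to $y$. So a finite class of $D\rs S_n$ lies within one block or within $\bigcup_{j\in J}B_j$. Its size is at most $n\cdot\max(1,|J|)$.

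\smallskip
\emph{Claim 3. If $D$ is $*$-narrow, then $D\rs S$ is narrow.}

Let $D\in M_m$, and let $K\in N$ be a $D$-class with $K\cap S$ finite. By Claim~1, $K$ is $*$-finite. For $n\geq m$, Claim~2 and (S2) give $|K\cap S_n|\leq1$.

If $K$ meets $S_n$ for some $n\geq m$, then $K\in M_{n+1}$, because it is the $D$-class of a point of $M_{n+1}$. By (S1), $K$ then misses all later sets $S_{n'}$. Thus $K$ has at most one point in $\bigcup_{n\geq m}S_n$. For each of the finitely many $n<m$, Claim~2 bounds $|K\cap S_n|$ independently of $K$. This bounds $|K\cap S|$.

\smallskip
\emph{Claim 4. If $D$ is $*$-wide, then $D\rs S$ is wide.}

Let $D\in M_m$ and $n\geq m$. By Lemma~\ref{scat}(ii), there is $i\in I_n$ such that $B_i$ has $n$ points and lies in a $*$-finite $D$-class $K\in M_{n+1}$. We show that $K\cap S=B_i$.

By (S1), $K$ misses $S_{n'}$ for $n'>n$. If $K$ contained a point of $M_n$, it would belong to $M_n$, and so would miss $B_i$ by (S1). Hence $K$ misses $S_{n'}$ for $n'<n$. Finally, suppose that $K$ meets $B_j$ and $B_{j'}$, where $j<j'$ in $I_n$. Then $K$ is definable over $M_n\cup\{a_j\}$, contradicting the second part of (S1). So $D\rs S$ has a class of size $n$ for every $n\geq m$.
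\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
Closure under substitution holds for any extension by Lindstr\"om quantifiers. If $E,D\subseteq X^2$ and $X\subseteq A$, then $\langle X,E,D\rangle\in Q$ if and only if $\langle A,E,D\rangle\in Q$. So formulas can be relativized by restricting the first-order quantifiers and the arguments of $Q$. The definition of $Q$ can be written in $\LL_{\omega_1\omega}$, which gives the stated containment.

(1) We may assume that the vocabulary $\tau$ has size at most $|T|+\aleph_0$. Extend $\Sigma$ to $\Sigma_\tau$ by adding a constant $A$, a constant for each symbol of $\tau$, and axioms saying that these form a $\tau$-structure with non-empty domain $A$.

Translate each $\varphi(\bar x)\in\FM(Q)(\tau)$ into a first-order formula $\varphi^\circ(\bar x)$ of this language, by writing out its truth condition in that structure. Atomic formulas and connectives are translated in the obvious way, and quantifiers are restricted to $A$. The translation of $Qxy,uv\,[\varepsilon,\delta]$ is the set-theoretic statement
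\[
\bigl\langle A,\ \{(x,y)\in A^2:\varepsilon^\circ\},\ \{(u,v)\in A^2:\delta^\circ\}\bigr\rangle\in Q.
\]
Every $\tau$-structure gives a model of $\Sigma_\tau$ on some $V_\lambda$, in which the translation is correct. Hence $\Sigma_\tau\cup T^\circ$ is finitely satisfiable, and has a model $M$ with $|M|\leq\kappa$.

Take $N$ and $S$ from Lemma~\ref{thin}. Let $\fA$ be the $\tau$-structure on the extension of $A$ in $N$. Let $\fB$ be an inflation of $\fA$ along a map $\pi$ whose fibres have size $1$ over $S$ and size $\kappa$ elsewhere. Since $S$ misses $M$, there are points outside $S$, and so $|B|=\kappa$. We prove by induction that
\begin{equation}\label{truth}
\fB\models\varphi(\bar b)\iff N\models\varphi^\circ(\pi\bar b).
\end{equation}

There are no equations, so the atomic case holds. The cases of connectives and first-order quantifiers are immediate. Consider $Qxy,uv\,[\varepsilon,\delta]$ with parameters $\bar b$. Let $E,D\in N$ be the relations on $A$ defined by $\varepsilon^\circ,\delta^\circ$ with parameters $\pi\bar b$. By induction, the relations $\widehat E,\widehat D$ defined in $\fB$ by $\varepsilon,\delta$ are the preimages of $E,D$.

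If $D$ is not a partial equivalence, neither is $\widehat D$, and both sides of \eqref{truth} are false. Otherwise both are partial equivalences. Let $D_0=D\rs\sg(E)$, which belongs to $N$. A point $c$ lies in $\sg(\widehat E)$ exactly when $\pi c\in\sg(E)$ and the fibre of $\pi c$ is $\{c\}$. So $\pi$ maps $\sg(\widehat E)$ bijectively onto $\sg(E)\cap S$, and
\[
\widehat D\rs\sg(\widehat E)\ \cong\ D_0\rs S.
\]
By Lemma~\ref{thin}, this relation is wide if and only if $D_0$ is $*$-wide. That is \eqref{truth} for the formula in question. It follows that $\fB\models T$.

(2) The proof of (1) shows that a sentence $\varphi$ is satisfiable if and only if $\Sigma_\tau\cup\{\varphi^\circ\}$ is consistent. So $\varphi$ is valid if and only if $\Sigma_\tau\vdash\varphi^\circ$.

(3) Consider the theory
\[
\{Q(E,D),\ \forall xy\,(Exy\leftrightarrow x=y)\}\cup\{\neg\exists x\,\exists^{=n}y\,Dxy:1\leq n<\omega\}.
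\]
Each finite part is satisfied by letting $E$ be the identity and letting $D$ have one class of each sufficiently large finite size. In a model of the whole theory, $D$ would be wide and yet have no finite class.
\end{proof}

\begin{Rmk}
The proofs in \cite{BCN} rely on an upwards L\"owenheim--Skolem theorem that applies even to finite models. By Theorem~\ref{counter}(1), the existence of models in all large cardinalities cannot replace the twin property in Theorem~\ref{main}, even if the conclusion is weakened to $\LL\leq\FO$. By Theorem~\ref{counter}(2), adding recursive enumerability of the validities does not help either.
\end{Rmk}

The setting of \cite{BCN} does not require relativization, and there we can go much further. Let $C$ be an unbounded class of infinite cardinals with $\aleph_0\in C$, and put
\[
Q_C=\{\langle A,E,D\rangle\in Q:|A|\in C\}.
\]

\begin{Thm}\label{nobound}
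Each logic $\FM(Q_C)$ is compact, has the L\"owenheim--Skolem property, and is recursively enumerable for validity. If $\LL$ is $\LL_{\infty\omega}$, or is any logic with only a set of sentences in the vocabulary $\{E,D\}$, then $\FM(Q_C)\not\leq\LL$ for some $C$.
\end{Thm}

\begin{proof}
Identify the formulas of $\FM(Q_C)$ with those of $\FM(Q)$. The two semantics agree in structures whose size is in $C$. If $|A|\notin C$, then every application of $Q_C$ is false in $\fA$. Inflate $\fA$ with fibres of size two. In the inflation, $\sg(E)$ is empty for every definable $E$, so every application of $Q$ is false there. By induction, the $Q$-theory of the inflation is the $Q_C$-theory of $\fA$.

Thus a theory that is finitely satisfiable for $Q_C$ is finitely satisfiable for $Q$. By Theorem~\ref{counter}(1), it has a $Q$-model of each size $\kappa\in C$ with $\kappa\geq|T|$, and this is also a $Q_C$-model. This proves compactness and the L\"owenheim--Skolem property. It also shows that the two logics have the same satisfiable sentences, and hence the same validities.

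For infinite $\kappa$, let $\fA_\kappa$ interpret $E$ as the identity, and $D$ as an equivalence relation with one class of each finite size and one class of size $\kappa$. Then $\fA_\kappa\models Q_C(E,D)$ if and only if $\kappa\in C$. The structures $\fA_\kappa$ are partially isomorphic, hence $\LL_{\infty\omega}$-equivalent. So $\FM(Q_C)\not\leq\LL_{\infty\omega}$ whenever $C$ omits an infinite cardinal.

Finally, let $C$ range over the classes obtained by omitting one uncountable cardinal. The sentences $Q_C(E,D)$ are then pairwise inequivalent, and no set of sentences contains equivalents of them all.
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
Logic & Compact & L\"owenheim--Skolem & Twin property & $\leq\FO$\\ \hline
$\FM$ & $+$ & $+$ & $+$ & $+$\\
$\FO$ & $+$ & $+$ & $-$ & $+$\\
$\FM(\exists^\infty)$ & $-$ & $+$ & $+$ & $-$\\
$\FM(Q)$ & $+$ & $+$ & $-$ & $-$\\
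$\FM(Q_C)$ & $+$ & $+$ & $-$ & $-$\\
$\FO(Q)$ & $-$ & $+$ & $-$ & $-$\\ \hline
\end{tabular}
\medskip
\caption{The logics discussed in this paper.}
\end{table}

\section{Conclusions}\label{con}

Over relational vocabularies, compactness and the L\"owenheim--Skolem property determine a logic on sufficiently thick structures. On the remaining structures they do not even keep it inside $\FO$. We have not classified the logics in case (b) of Theorem~\ref{dich}. In particular, the quantifiers $Q_C$ refer to the size of the whole domain, so Theorem~\ref{nobound} leaves open whether regular logics admit a larger upper bound.

\begin{Prob}
Is every regular compact extension of $\FM$ with the L\"owenheim--Skolem property contained in $\LL_{\infty\omega}$?
\end{Prob}

\begin{Prob}
Is $\FM(Q)$ contained in a logic that is maximal among the regular compact logics with the L\"owenheim--Skolem property?
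\end{Prob}

\end{document}
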